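\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{\mathbf X}
\newcommand{\N}{\mathbf N}
\newcommand{\Nul}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ub}{\overline U}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp Weyl estimates]{Sharp Weyl estimates and the
Li--Weinstein embedding conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a closed Riemannian $n$-manifold be isometrically immersed in a ball of
radius $r$ in $\R^{n+1}$. We prove that if its Ricci tensor is nowhere
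negative definite, then every principal curvature satisfies
$\lambda^2\leq\kappa+11r^2\Lambda$. Here $\kappa$ bounds the curvature, and
$\Lambda$ is a one-sided bound for its second derivatives. Equality holds for
round spheres. The Weyl estimate was previously known for non-negative
sectional curvature (Li and Weinstein) and for non-negative scalar curvature
(Guan and Lu). We show in every dimension that the estimate fails if
arbitrarily small negative curvature is allowed. We also show that, even for
convex hypersurfaces, the $C^{3,\alpha}$ norm of the metric does not control
the mean curvature. Finally, we settle the conjecture of Li and Weinstein that
a metric of non-negative sectional curvature and positive scalar curvature on
$\Sph^n$ which embeds locally in $\R^{n+1}$ embeds globally: \emph{it is true
for all $n\geq4$ and false for $n=3$.}
\end{abstract}
\maketitle

\section{Introduction}

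The Weyl problem asks for an isometric embedding into $\R^3$ of a given metric
of positive Gauss curvature on $\Sph^2$. Weyl~\cite{weyl} bounded the mean
curvature of such an embedding by four derivatives of the metric. The problem
was then solved by Lewy~\cite{lewy} for analytic metrics, and for smooth
metrics by Nirenberg~\cite{nirenberg} and by Alexandrov and Pogorelov;
see~\cite{pogorelov}. Guan and Li~\cite{guanli} and Hong and
Zuily~\cite{hongzuily} found bounds which remain valid when the curvature is
only non-negative. For recent work on this degenerate case, see~\cite{lisu}.

Li and Weinstein~\cite{lw} carried the estimate to higher dimensions. Their
main theorem states that a $C^4$ isometric embedding
$\X\colon(\Sph^n,g)\to\R^{n+1}$ of a $C^4$ metric of non-negative sectional
curvature satisfies
\begin{equation}\label{eq:lw}
 H^2\leq\frac{4e^{(n-1)/4}}{(n-1)^2}\,d^2\,
 \sup\left(2R^2-\Delta R+\frac{(n-1)^2}{64d^2}R\right).
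\end{equation}
Here $H$ is the trace of the second fundamental form $\chi$, $R$ is the scalar
curvature, and $d$ is the diameter. Guan and Lu~\cite{guanlu} later bounded
$\chi$ for closed immersed hypersurfaces with $R\geq0$, in terms of $n$,
$\|g\|_{C^4}$ and the size of the hypersurface. Their result also covers a
large class of curved ambient spaces, which we do not consider. Guan and
Qiu~\cite{guanqiu} proved an interior estimate when $R>0$. These arguments all
use the scalar curvature equation $H^2-|\chi|^2=R$, and need $R\geq0$ for its
ellipticity.

Our main result does not require a sign for $R$. Let $(M^n,g)$ be a closed
connected manifold, $n\geq2$. Let $\kappa$ be the least number such that all
sectional curvatures are at most $\kappa$ and $\Ric\geq-\kappa g$. Set
\[
 \Lambda=\max\,(-R_{1212;11})\geq0,
\]
where the maximum is over all points and all orthonormal pairs $e_1,e_2$. Write
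$\|\chi\|$ for the largest absolute value of a principal curvature.

\begin{thm}\label{thm:main}
Let $g\in C^4$, and let $\X\colon(M^n,g)\to\R^{n+1}$ be a $C^4$ isometric
immersion into a closed ball of radius $r$. If the Ricci tensor of $g$ is
nowhere negative definite, then
\begin{equation}\label{eq:main}
 \|\chi\|^2\leq\kappa+11\,r^2\Lambda .
\end{equation}
More generally, with no hypothesis on the curvature, let $M_-$ be the set where
$\Ric$ is negative definite. Then
\begin{equation}\label{eq:general}
 \|\chi\|^2\leq\max\Bigl\{\kappa+11\,r^2\Lambda,\
 \tfrac32\sup_{M_-}\|\chi\|^2\Bigr\}.
\end{equation}
\end{thm}

\begin{rem}
By Jung's theorem one can take $r=d/\sqrt2$, so \eqref{eq:main} is an intrinsic
bound. Its constants do not depend on $n$. Round spheres give equality, so the
coefficient of $\kappa$ is optimal; we make no such claim for the number $11$.
For $n\geq3$ the hypothesis is strictly weaker than $R\geq0$. For instance, it
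allows necks of revolution with $\lambda_2=\dots=\lambda_n>0$ and
$-(n-2)\leq\lambda_1/\lambda_2<-(n-2)/2$, on which $R<0$.
\end{rem}

For convex hypersurfaces one may prefer a bound involving only $R$ and
$\Delta R$. A refinement of the computation in~\cite{lw} gives the following.

\begin{thm}\label{thm:convex}
Let $g$, $\X$ and $r$ be as in Theorem~\ref{thm:main}, and suppose that $g$ has
non-negative sectional curvature. Then
\[
 H^2\leq4e^{1/4}\,\max_M\frac{2R^2-\Delta R}{3R+(2n-3)r^{-2}} .
\]
\end{thm}

Since $(n-1)^2\leq2(2n-3)e^{(n-2)/4}$, this implies \eqref{eq:lw}. The
exponentially growing constant is replaced by one of order $1/n$.

Li and Weinstein asked whether three derivatives of $g$ suffice to bound
$H$~\cite[Remark 1]{lw}. Given a positive lower bound for the sectional
curvature they do; see Heinz~\cite{heinz} for $n=2$ and \cite{lw} for $n\geq3$.
The next theorem shows that in general they do not. It also shows that the
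curvature hypothesis for \eqref{eq:main} cannot be relaxed by any positive
amount, however many derivatives of $g$ are controlled.

\begin{thm}\label{thm:sharp}
Let $n\geq2$. For each of the following two properties, there are smooth
embeddings $\X_j\colon\Sph^n\to\R^{n+1}$ with $\max|H_j|\to\infty$, and a
smooth convex embedding $\X_0$, whose induced metrics $g_j$ and $g_0$ have that
property.
\begin{enumerate}
\item[(a)] $g_j\to g_0$ in $C^\infty$. In particular the sectional curvatures
of $g_j$ are at least $-\epsilon_j$, with $\epsilon_j\to0$.
\item[(b)] Each $g_j$, $j\geq1$, has positive sectional curvature, and
$g_j\to g_0$ in $W^{4,q}$ for all $q<\infty$, hence in $C^{3,\alpha}$ for all
$\alpha<1$.
\end{enumerate}
\end{thm}

The estimates of~\cite{lw} were motivated by the following version of the Weyl
problem.

\begin{conj}[Li--Weinstein]
Suppose that a smooth metric on $\Sph^n$ has non-negative sectional curvature
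and positive scalar curvature, and that every point has a neighborhood with a
smooth isometric embedding into $\R^{n+1}$. Then the whole sphere has a smooth
isometric embedding into $\R^{n+1}$.
\end{conj}

For $n=2$ this is the theorem of Nirenberg and Pogorelov. For $n\geq3$ and
positive sectional curvature, the local embeddings are rigid and the conjecture
follows by monodromy~\cite{lw}. The difficulty lies in the open set where
$\chi$ has rank two, since there the local embeddings can be bent. We decide
the conjecture in all the remaining cases.

\begin{thm}\label{thm:conj}
The conjecture is false for $n=3$. It is true for every $n\geq4$, and the
embedding is then convex and unique up to isometries of $\R^{n+1}$.
\end{thm}

The rank two region is foliated by flat leaves of dimension $n-2$, and the
embedding of a leaf's neighborhood is prescribed at the boundary of the leaf.
When $n=3$ the leaves are intervals, and their two ends can prescribe different
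embeddings. When $n\geq4$ we show that the leaves are convex sets with
connected boundary, so that no such conflict arises.

Theorems~\ref{thm:main} and~\ref{thm:convex} are proved in
Sections~\ref{sec:main} and~\ref{sec:convex}. Section~\ref{sec:sharp} contains
the examples of Theorem~\ref{thm:sharp}. The two halves of
Theorem~\ref{thm:conj} occupy Sections~\ref{sec:three} and~\ref{sec:global},
which are independent of the preceding ones.

\section{A Weyl Estimate without a Sign for the Scalar Curvature}
\label{sec:main}

Let $\N$ be a local unit normal, so that $\X_{;ij}=-\chi_{ij}\N$. The Gauss and
Codazzi equations are
\begin{equation}\label{eq:gc}
 R_{ijkl}=\chi_{ik}\chi_{jl}-\chi_{il}\chi_{jk},\qquad
 \chi_{ij;k}=\chi_{ik;j}.
\end{equation}
We place the center of the ball at the origin, and use the weight
$\phi=\frac\alpha2|\X|^2$ of~\cite{guanli,lw}. With $s=\X\cdot\N$, it satisfies
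\begin{equation}\label{eq:weight}
 \phi_{;ij}=\alpha(g_{ij}-s\chi_{ij}),\qquad
 |\nabla\phi|^2+\alpha^2s^2\leq\alpha^2r^2 .
\end{equation}
As in Pogorelov's estimates, we apply the maximum principle to the largest
principal curvature. The new point is to differentiate a single Gauss equation
instead of the sum of all of them.

\begin{lemma}\label{lem:max}
Suppose that $e^\phi\|\chi\|$ attains its maximum at $p$. Choose $\N$, and an
orthonormal principal frame at $p$, so that
$\lambda_1\geq\dots\geq\lambda_n$ and $\lambda:=\lambda_1=\|\chi\|(p)$. Put
$K=\lambda_1\lambda_2$. If $\lambda_2\geq0$, then at $p$:
\[
 R_{1212;11}\leq-\lambda^2\phi_{;22}-K\phi_{;11}
 +\tfrac12(\lambda^2+K)\phi_1^2-K(\lambda^2-K).
\]
\end{lemma}

\begin{proof}
Transport the frame in parallel along the geodesic with initial velocity $e_i$,
and let $v=\cos(ct)e_1+\sin(ct)e_2$, where $c\in\R$. Along this geodesic
$\chi(v,v)\leq\lambda e^{\phi(p)-\phi}$, with equality at $t=0$. Hence at $p$:
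\begin{gather}
 \chi_{11;i}=-\lambda\phi_i,\label{eq:first}\\
 \chi_{11;ii}+4c\chi_{12;i}\leq\lambda(\phi_i^2-\phi_{;ii})
 +2c^2(\lambda-\lambda_2).\label{eq:second}
\end{gather}
The Ricci identity and \eqref{eq:gc} give
$\chi_{22;11}=\chi_{11;22}-K(\lambda-\lambda_2)$. Differentiating the equation
$R_{1212}=\chi_{11}\chi_{22}-\chi_{12}^2$ twice, and using the Codazzi
equations and \eqref{eq:first}, we obtain:
\begin{align*}
 R_{1212;11}&=\lambda\chi_{22;11}+\lambda_2\chi_{11;11}
 +2\chi_{11;1}\chi_{22;1}-2\chi_{12;1}^2\\
 &=\lambda(\chi_{11;22}-2\phi_1\chi_{12;2})+\lambda_2\chi_{11;11}
 -2\lambda^2\phi_2^2-K(\lambda^2-K).
\end{align*}
By \eqref{eq:second} with $i=2$ and $c=-\phi_1/2$, the first term is at most
$\lambda^2(\phi_2^2-\phi_{;22})+\frac12(\lambda^2-K)\phi_1^2$. By
\eqref{eq:second} with $i=1$ and $c=0$, and since $\lambda_2\geq0$, the second
is at most $K(\phi_1^2-\phi_{;11})$. Adding these proves the lemma.
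\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At a point farthest from the origin all sectional curvatures are at least
$r^{-2}$. Thus $\kappa\geq r^{-2}$. Fix $0<a\leq1/3$, take $\alpha=a/r^2$, and
choose $p$ and the frame as in Lemma~\ref{lem:max}. Since $0\leq\phi\leq a/2$,
we have $\|\chi\|^2\leq e^a\lambda^2$ on $M$. If $p\in M_-$, then
$\lambda\leq\sup_{M_-}\|\chi\|$. So assume that $p\notin M_-$.

Suppose first that $\lambda_2<0$. The eigenvalues of $\Ric$ are
$\lambda_j(H-\lambda_j)$, and the one with $j=1$ is negative. Some other one is
therefore non-negative, which forces $H\leq\lambda_j<0$. It follows that
$\lambda^2\leq\lambda(\lambda-H)=-R_{11}\leq\kappa$.

Suppose next that $\lambda_2\geq0$. By \eqref{eq:weight} we have
$\phi_1^2\leq\alpha$, $|s|\leq r$, and
\[
 \lambda^2\phi_{;22}+K\phi_{;11}=\alpha(\lambda^2+K)-2\alpha sK\lambda .
\]
Lemma~\ref{lem:max} now yields:
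\[
 \tfrac\alpha2\lambda^2+K(\lambda^2-2\alpha r\lambda-K)\leq\Lambda .
\]
As $0\leq K\leq\kappa$, either $\lambda^2\leq2\Lambda/\alpha$ or
$\lambda^2-2\alpha r\lambda\leq\kappa$. In the latter case
$\alpha r\leq a\sqrt\kappa$ gives
$\lambda\leq(a+\sqrt{1+a^2})\sqrt\kappa\leq e^a\sqrt\kappa$.

Since $e^a<3/2$, we have shown in all cases that
\[
 \|\chi\|^2\leq\max\Bigl\{e^{3a}\kappa,\ \frac{2e^a}{a}r^2\Lambda,\
 \tfrac32\sup_{M_-}\|\chi\|^2\Bigr\}.
\]
If $\Lambda=0$, let $a\to0$. Otherwise take
$a=\min\{1/3,\,2r^2\Lambda/\kappa\}$. The first entry is at most
$\kappa+3(e-1)a\kappa\leq\kappa+6(e-1)r^2\Lambda$. The second equals
$e^a\kappa$ or $6e^{1/3}r^2\Lambda$. Both entries are thus at most
$\kappa+11r^2\Lambda$. This proves \eqref{eq:general}, and hence
\eqref{eq:main}.
\end{proof}

\section{The Estimate for Convex Hypersurfaces}
\label{sec:convex}

We recall Sacksteder's theorem~\cite{sacksteder}: a closed connected immersed
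hypersurface of non-negative sectional curvature in $\R^{n+1}$ is embedded and
bounds a convex body. In particular $\chi\geq0$ for the outer normal.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $P=Hg-\chi$. Then $0\leq P\leq Hg$, $\tr P=(n-1)H$ and
$P^{ij}\chi_{ij}=R$. Simons' identity
$\Delta\chi=\nabla^2H+H\chi^2-|\chi|^2\chi$ gives, as in~\cite{lw}:
\[
 \Delta R=2P^{ij}H_{;ij}+2|\nabla H|^2-2|\nabla\chi|^2-RH^2+2R^2-6H\sigma_3,
\]
where $\sigma_3\geq0$ is the third elementary symmetric function of the
principal curvatures. Take $\alpha=1/(4r^2)$, and let $p$ maximize $e^\phi H$.
At $p$ we have $\nabla H=-H\nabla\phi$ and
$\nabla^2H\leq H(d\phi\otimes d\phi-\nabla^2\phi)$. Hence at $p$:
\[
 \Delta R\leq4|\nabla\phi|^2H^2-2(n-1)\alpha H^2+2\alpha sRH-RH^2+2R^2 .
\]
Since $0\leq R\leq H^2$, we have
$2\alpha sRH\leq\frac14RH^2+4\alpha^2s^2H^2$. By \eqref{eq:weight},
$4|\nabla\phi|^2+4\alpha^2s^2\leq\alpha$. Therefore
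\[
 \bigl(3R+(2n-3)r^{-2}\bigr)H^2\leq4(2R^2-\Delta R)\quad\text{at }p,
\]
and the theorem follows from $H^2\leq e^{1/4}H^2(p)$.
\end{proof}

\section{Sharpness of the Hypotheses}
\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We write points of $\R^{n+1}$
as $(x,y,z)\in\R^{n-1}\times\R\times\R$. We let $Q=\{|x|\leq2,\ |y|\leq2\}$,
and fix $\beta\in C_c^\infty(\{|x|<1\})$ with $0\leq\beta\leq1=\beta(0)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\X_0$ be a smooth convex embedding whose image contains $Q\times\{0\}$,
and use $(x,y)$ as coordinates there. Identify the $(y,z)$-plane with
$\mathbb C$. For large $L$ define:
\begin{gather*}
 A=e^{-L/2},\qquad\psi=-L\beta(x),\qquad F=e^\psi,\qquad y=F\sinh t,\\
 Z(x,y)=Fe^{iAt}(\sinh t-iA\cosh t)=e^{iAt}\bigl(y-iA\sqrt{F^2+y^2}\bigr).
\end{gather*}
We have $dZ=Z\,d\psi+(1+A^2)e^{iAt}F\cosh t\,dt$ and
$dy=y\,d\psi+F\cosh t\,dt$. Thus
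\begin{equation}\label{eq:dZ}
 e^{-iAt}dZ=(1+A^2)\,dy-\bigl(A^2y+iA\sqrt{F^2+y^2}\bigr)\,d\psi ,
\end{equation}
and the map $(x,y)\mapsto(x,Z)$ induces the metric
\[
 |dx|^2+\bigl((1+A^2)\,dy-A^2y\,d\psi\bigr)^2+A^2(F^2+y^2)\,d\psi^2 .
\]
Each derivative of $\psi$ and of $F$ is bounded by a power of $L$, while $A$ is
exponentially small. So this metric tends to $|dx|^2+dy^2$ in $C^\infty(Q)$ as
$L\to\infty$.

Since $|t|\leq L+2$ on $Q$, \eqref{eq:dZ} shows that $Z\to y$ in $C^1(Q)$. On
the part of $Q$ where $|x|\geq1$ or $|y|\geq1$ the convergence holds in
$C^\infty$. Indeed, there $F^2+y^2\geq1$, and each derivative of
$t=\log(y+\sqrt{F^2+y^2})-\psi$ is bounded by a power of $L$; for $y\leq-1$ use
that $t$ is odd in $y$.

Let $\omega$ be a cutoff function supported in the interior of $Q$ and equal to
$1$ near $\{|x|\leq1,\ |y|\leq1\}$. Replace $\X_0$ on $Q$ by
$(x,\,y+\omega(Z-y))$. The resulting maps converge to $\X_0$ in $C^1$, so they
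are embeddings for large $L$. Their metrics converge to $g_0$ in $C^\infty$. At
$(x,y)=(0,0)$ we have $d\psi=0$, $Z_y=1+A^2$ and $Z_{yy}=iA(1+A^2)/F$. The
normal curvature in the direction $\partial_y$ therefore has absolute value
\[
 \frac{A}{(1+A^2)F}=\frac{e^{L/2}}{1+A^2}\longrightarrow\infty .
\]
Since $H^2=R+|\chi|^2$ and $R$ stays bounded, $|H|\to\infty$ as well.
\end{proof}

The second example is a thin crease along the rulings of an almost cylindrical
piece. Anisotropic scalings of this kind were used by Wang~\cite{wang} for the
Monge--Amp\`ere equation. Here we must also find coordinates in which the
metric is more regular than the embedding.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\Psi$ be a smooth convex function on $\R^{n+1}$ of superlinear growth,
which vanishes on the closed ball of radius $10$ and has positive definite
Hessian outside it. For $0\leq\delta\leq1$ the equation
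\[
 z=\tfrac12y^2+\tfrac\delta2|x|^2+\Psi(x,y,z)
\]
defines a smooth closed convex hypersurface, which has positive curvature when
$\delta>0$. It contains the graph of $\frac12y^2+\frac\delta2|x|^2$ over $Q$.
Parametrize these hypersurfaces by $\Sph^n$, smoothly in $\delta$, so that
$(x,y)$ is a fixed chart on the graph. Call the induced metrics
$\gamma_\delta$, and put $g_0=\gamma_0$.

Fix $j\geq1$. Choose an even $\eta\in C_c^\infty(\R)$ with $\eta''\geq-1/2$ and
$\eta''(0)=j$, supported in $(-Y_0,Y_0)$, say. Then choose $b$ so large that
\[
 u(x,Y)=\tfrac12Y^2+\tfrac b2|x|^2+\beta(x)\eta(Y)
\]
has positive definite Hessian. For small $\mu>0$ put $\delta=b\mu^2$, and
replace the graph over $Q$ by that of $\mu^2u(x,y/\mu)$. This changes the
hypersurface only where $|x|<1$ and $|y|<Y_0\mu$. The new embedding $\X$ has
positive curvature, and $H>j$ at $(x,y)=(0,0)$.

Define $\zeta(x,Y)\in\R$ and $\xi(x,Y)\in\R^{n-1}$, vanishing on $Y=0$, by
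\begin{equation}\label{eq:gauge}
 2\zeta_Y=Y^2-u_Y^2,\qquad\xi_Y=bYx-u_Yu_x-\zeta_x .
\end{equation}
Both vanish for $|x|\geq1$. On each of the sets $\pm Y\geq Y_0$, $\zeta$ is
independent of $Y$ and $\xi$ is affine in $Y$. Fix
$\omega\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let
\[
 \Phi(x,y)=(x,y)+\omega(y)\bigl(\mu^4\xi(x,y/\mu),\ \mu^3\zeta(x,y/\mu)\bigr).
\]
Extended by the identity, $\Phi$ is a diffeomorphism of $\Sph^n$ for small
$\mu$. Let $g$ be the metric induced by $\X\circ\Phi$.

Outside the strip $S=\{|x|\leq1,\ |y|\leq2Y_0\mu\}$, the map $\Phi$ differs
from the identity by $O(\mu^3)$ in $C^5$, and $g=\Phi^*\gamma_\delta$. So
$g-\gamma_\delta=O(\mu^3)$ in $C^4$ there. In $S$ we write $Y=y/\mu$, and have
\[
 \X\circ\Phi=\bigl(x+\mu^4\xi,\ \mu Y+\mu^3\zeta,\
 \mu^2u(x+\mu^4\xi,Y+\mu^2\zeta)\bigr).
\]
Use the symbol $E$ for functions of $(x,Y,\mu)$ which are smooth up to $\mu=0$.
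By \eqref{eq:gauge}, the components of $g$ in the coordinates $(x,y)$ are:
\begin{align*}
 g_{yy}&=1+\mu^2(2\zeta_Y+u_Y^2)+\mu^4E=1+y^2+\mu^4E,\\
 g_{x_ky}&=\mu^3(\xi^k_Y+\zeta_{x_k}+u_{x_k}u_Y)+\mu^4E=\delta x_ky+\mu^4E,\\
 g_{x_kx_l}&=\delta_{kl}+\mu^4E .
\end{align*}
Thus $g-\gamma_\delta=\mu^4E(x,y/\mu,\mu)$ in $S$. Its derivatives of order at
most four are bounded independently of $\mu$, and $S$ has measure $O(\mu)$.
Hence $g\to g_0$ in $W^{4,q}$ as $\mu\to0$, for every $q<\infty$. Choose $\mu$
so that $\|g-g_0\|_{W^{4,j}}<1/j$, and let $\X_j=\X\circ\Phi$.
\end{proof}

\section{A Counterexample in Dimension Three}
\label{sec:three}

We use the classical device of bending a surface of revolution by rescaling the
angle of rotation. It is applied to a different angle on each half of the
sphere.

\begin{proof}[Proof of Theorem~\ref{thm:conj} for $n=3$]
Choose a smooth non-decreasing function $\vartheta$ on $[-2,2]$ with
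$\vartheta(t)=t+2$ near $t=-2$, and $\vartheta(t)=\pi/3$ for $t\geq-1/2$.
Define $f$ by $f(-2)=0$ and
\[
 f'(t)=\cos\vartheta(t)\ \text{ for }t\leq\tfrac12,\qquad
 f'(t)=\tfrac1{\sqrt3}\sin\vartheta(-t)\ \text{ for }t\geq-\tfrac12 .
\]
Both formulas give $1/2$ on the overlap. Put $h(t)=f(-t)$ and
\[
 g=dt^2+f^2d\theta^2+h^2d\varphi^2,\qquad\theta,\varphi\in\R/2\pi\mathbb Z .
\]
Near $t=-2$ we have $f=\sin(t+2)$, and $h$ is a positive even function of
$t+2$. The map $(t,\theta,\varphi)\mapsto(-t,\varphi,\theta)$ preserves $g$.
Hence $g$ is a smooth metric on $\Sph^3$.

For $t<1/2$ we have $f'=\cos\vartheta$ and $\sqrt3\,h'=-\sin\vartheta$.
Therefore, on this region and locally in $\varphi$,
\[
 \X=\bigl(fe^{i\theta},\ \sqrt3\,h\,e^{i\varphi/\sqrt3}\bigr)\in\mathbb C^2
\]
is a smooth isometric immersion, including along the circle
$\Gamma=\{t=-2\}$. Its principal curvatures are
\[
 \vartheta',\qquad\frac{\sin\vartheta}{f},\qquad
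 \frac{\cos\vartheta}{\sqrt3\,h}.
\]
The first is non-negative and the other two are positive. By the symmetry, the
same conclusions hold for $t>-1/2$. So $g$ satisfies all the hypotheses of the
conjecture.

Now suppose that a neighborhood of $\Gamma$ has a $C^3$ isometric immersion
into $\R^4$. Along $\Gamma$ the principal curvatures above are $1$, $1$ and
$1/(\sqrt3h_0)$, where $h_0=h(-2)$. In rank at least three, the Gauss equations
determine $\chi$ up to sign (the Beez--Killing theorem; see~\cite{dt}). So the
geodesic $\Gamma$ is a line of curvature of the immersion, with constant
principal curvature $\pm1/(\sqrt3h_0)$. Its image thus runs along a plane
circle of radius $\sqrt3h_0$. But $\Gamma$ has length $2\pi h_0$, so the image
does not close up. This is a contradiction.
\end{proof}

\section{From Local to Global Embeddings in Higher Dimension}
\label{sec:global}

In this section $n\geq4$, $M=\Sph^n$, and $g$ satisfies the hypotheses of the
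conjecture. By a \emph{solution} we mean a smooth symmetric tensor $\chi\geq0$,
defined on an open set and satisfying \eqref{eq:gc}. The second fundamental
form of a local embedding is semi-definite, and $H^2\geq R>0$. So it is a
solution for a suitable choice of normal. Conversely, a solution on a simply
connected manifold is the second fundamental form of an isometric immersion.
Our aim is to find a solution on all of $M$.

Since $R>0$, any solution has rank at least two, and $Hg-\chi>0$. As
$\Ric=(Hg-\chi)\chi$, the kernel of $\chi$ is the intrinsic space
$\Nul=\ker\Ric$. Let $U$ be the open set where the rank is at least three, and
let
\[
 W=M\setminus\Ub,\qquad m=n-2\geq2 .
\]
Thus $W$ is the interior of the set where the rank is two. On $W$, the
distribution $\Nul$ is tangent to a foliation with totally geodesic flat
\emph{leaves} of dimension $m$; see~\cite{chernlashof,hn,dt}. We call a
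geodesic of $M$ \emph{null} if it is everywhere tangent to $\Nul$. A local
embedding maps a null geodesic to a straight segment, along which the normal is
constant. A \emph{$k$-flat} is a totally geodesic isometric immersion
$\R^k\to M$ which is everywhere tangent to $\Nul$. Limits of null geodesics are
null geodesics, and limits of $k$-flats are $k$-flats.

\begin{lemma}\label{lem:unique}
Two solutions on a connected open set which agree on a non-empty open subset
are equal. At each point of $\Ub$ there is exactly one germ of a solution.
\end{lemma}

\begin{proof}
Let $\tau=\chi-\chi'$ and $P=(H+H')g-\chi-\chi'>0$. Subtracting the two scalar
curvature equations gives $P^{ij}\tau_{ij}=0$. By the Codazzi equations and the
Ricci identity, $\tau_{kl;ij}=\tau_{ij;kl}+O(|\tau|)$. Hence, locally,
\[
 |P^{ij}\tau_{kl;ij}|\leq C(|\tau|+|\nabla\tau|).
\]
Aronszajn's unique continuation theorem~\cite{aronszajn}, which applies to such
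systems of inequalities, gives the first assertion. The second follows from the
first, since $\chi=\chi'$ on $U$ by the Beez--Killing theorem.
\end{proof}

Let $\cE\to M$ be the space of germs of solutions, with its sheaf topology. The
projection is a local homeomorphism, and $\cE$ is Hausdorff by
Lemma~\ref{lem:unique}. We use the following standard consequences, all
familiar from analytic continuation.
\begin{itemize}
\item A continuous lift to $\cE$ of a map from a connected space is determined
by its value at one point.
\item If a path lifts, then all nearby paths have nearby lifts.
\item A continuous section of $\cE$ over a compact set is induced by a solution
on a neighborhood of that set.
\end{itemize}
In particular, there is a solution on a neighborhood of $\Ub$.

\begin{lemma}\label{lem:rank}
There is a point of $M$ where the rank is at least four.
\end{lemma}

\begin{proof}
Let $G=|\mathrm{Rm}|^2-4|\Ric|^2+R^2$. In any orthonormal frame,
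$G=\sum_IG_I$. Here $I$ runs over the four-element sets of indices, and $G_I$
is the four-dimensional Gauss--Bonnet integrand of the curvature tensor
restricted to the span of $\{e_i:i\in I\}$. In a principal frame,
$G_I=24\prod_{i\in I}\lambda_i$. So it suffices to show that $\int_MG>0$.

The curvature operator of $g$ has eigenvalues $\lambda_i\lambda_j\geq0$. Let
$g(t)$ be the Ricci flow starting at $g$. By Hamilton's strong maximum
principle~\cite{hamilton}, for small $t>0$ the curvature operator is
non-negative and its image is invariant under parallel transport. This image is
then the holonomy algebra. Every metric on $\Sph^n$ has holonomy $SO(n)$.
Indeed, $\Sph^n$ is not a product, it has no non-zero parallel form of degree
$1,\dots,n-1$, and a symmetric metric on it is round; so the claim follows from
Berger's classification~\cite{berger}. Thus $g(t)$ has positive curvature
operator for small $t>0$.

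By Milnor's lemma~\cite{chern}, the four-dimensional Gauss--Bonnet integrand is
positive when the sectional curvatures are positive. Hence all $G_I$ are
positive for small $t>0$. The first variation of $\int G$ is
$\int T^{ij}\dot g_{ij}$, where $T$ is the Lovelock tensor~\cite{lovelock}. In
any orthonormal frame it satisfies $T_{11}=\frac12\sum_{I\not\ni1}G_I$, so that
$0\leq T\leq\frac12Gg$. Consequently $\frac d{dt}\int G\leq C\int G$ for small
$t$. If $\int G$ vanished at $t=0$, it would vanish for small $t>0$, which it
does not.
\end{proof}

\begin{lemma}\label{lem:continue}
A germ of a solution at a point of $W$ can be continued along every path in the
leaf through that point.
\end{lemma}

\begin{proof}
Let $\X$ be an isometric embedding of a neighborhood of $q\in W$. Let $\Sigma$
be a small surface through $q$, orthogonal to $\Nul_q$ at $q$. The map
$\exp\colon\Nul|_\Sigma\to W$ is a diffeomorphism from a neighborhood of
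$\{v\in\Nul_q:|v|\leq\epsilon\}$ onto an open set. Here $\epsilon>0$ is
independent of $\X$, and is uniform for $q$ in a compact subset of $W$. On this
open set define
\[
 \widetilde\X(\exp_xv)=\X(x)+d\X(v),\qquad x\in\Sigma,\ v\in\Nul_x .
\]
Then $\widetilde\X=\X$ near $q$. Consider a curve $(x(s),v(s))$ in
$\Nul|_\Sigma$. Along a null geodesic, Jacobi fields are affine in a parallel
frame. So the velocity of $\exp_xv$ has length $|x'+\nabla_sv|$. Since
$\chi(x',v)=0$, the velocity of $\X(x)+d\X(v)$ is $d\X(x'+\nabla_sv)$, which
has the same length. Thus $\widetilde\X$ is isometric, and the germ extends
over the $\epsilon$-ball about $q$ in its leaf. The lemma follows by
subdividing the path.
\end{proof}

For $p\in W$ define the open star-shaped set
\[
 D_p=\{v\in\Nul_p:\exp_p(tv)\in W\text{ for }0\leq t\leq1\}.
\]
The map $\exp_p$ is a local isometry from $D_p$ into the leaf through $p$.

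\begin{lemma}\label{lem:convex}
The set $D_p$ is convex.
\end{lemma}

\begin{proof}
We start as in Tietze's theorem on locally convex sets. If $D_p$ is not convex,
we expand a triangle with a vertex at $0$ until it first leaves $D_p$. This
gives linearly independent $v,w\in D_p$ such that the triangle $0vw$, minus the
edge $[v,w]$, lies in $D_p$, while the edge does not. Let $z$ be the point of
$[v,w]\setminus D_p$ closest to $v$. Since $tz\in D_p$ for $0\leq t<1$, we have
$\exp_pz\notin W$.

Embed a neighborhood $V$ of $\exp_pz$ as the graph of a convex function $u$
over a ball in $\R^n$, and identify $V$ with this ball. Choose $\delta$ with
$\exp_pB_\delta(z)\subset V$. Let $O$ be the component of
$D_p\cap B_\delta(z)$ which contains $[v,z)\cap B_\delta(z)$. Take
$c\in[v,z)$ close to $z$, and then $\tau>0$ small. The points $(1\pm\tau)c$
belong to $O$. So does $2z-(1+\tau)c$, since it is joined to $(1-\tau)c$ within
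the interior of the triangle. Thus $z$ is the midpoint of two points of the
open set $O$. It is therefore an interior point of an $m$-simplex with vertices
in $O$.

The map $\exp_p\colon O\to V\subset\R^n$ is the restriction of an injective
affine map, and $z\in\overline O$. Hence $\exp_pz$ lies in the relative
interior of an $m$-simplex in $V$, whose vertices $a_0,\dots,a_m$ lie on a
single leaf of the foliation of $V\cap W$. Let $\Sigma$ be a small transversal
disc through $a_0$. Following the foliation along paths from $a_0$ to $a_i$, we
obtain continuous maps $a_i\colon\Sigma\to V$ with $a_i(a_0)=a_i$ and
$\nabla u(a_i(x))=\nabla u(x)$. After shrinking $\Sigma$, the points $a_i(x)$
are affinely independent. Moreover $\nabla u$ is then injective on $\Sigma$,
because $\ker D^2u=\Nul$.

The level sets of the gradient of a convex function are convex. So $\nabla u$
is constant on the simplex spanned by the $a_i(x)$. It follows that
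\[
 (x,t)\longmapsto\sum t_ia_i(x),\qquad x\in\Sigma,\quad t_i>0,\quad\sum t_i=1,
\]
is injective. By invariance of domain, its image is a neighborhood of
$\exp_pz$. On this neighborhood $D^2u$ has rank at most $n-m=2$. Hence
$\exp_pz\in W$, a contradiction.
\end{proof}

By convexity, $\exp_p(\partial D_p)\subset\Ub$. We call the points of
$\exp_p(\partial D_p)$ the \emph{ends} of the leaf. If $v\in D_p$ and
$q=\exp_pv$, then the isometry $(d\exp_p)_v\colon\Nul_p\to\Nul_q$ identifies
$D_p-v$ with $D_q$, compatibly with the exponential maps. Thus $\exp_p(D_p)$ is
the whole leaf, and the shape of $D_p$ and the set of ends depend only on the
leaf.

\begin{lemma}\label{lem:split}
Suppose that a $k$-flat lies in a compact set $Z\subset M$, and that there is a
solution on a neighborhood of $Z$. Then every point of the flat has a
neighborhood covered by $k$-flats, each of which is contained in $W$ or
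contained in $\Ub$.
\end{lemma}

\begin{proof}
The curvature tensor vanishes on $\Nul$, so the flat has a parallel normal
frame. Pull back $g$ and the solution $\chi$ to $\R^k\times B_\epsilon$ by
Fermi coordinates $(x,y)$. For small $\epsilon$, compactness gives uniform
bounds for $\chi$ and for the Christoffel symbols. The pulled back data define
an isometric immersion $\X$ of $\R^k\times B_\epsilon$, with bounded second
derivatives. Its differential is constant along $y=0$. After an isometry of
$\R^{n+1}$, we therefore have $\X=(x,y,0)+O(|y|^2)$ and $d\X=d(x,y,0)+O(|y|)$,
uniformly in $x$.

It follows that $\X$ maps a neighborhood of $\{y=0\}$ diffeomorphically onto
the graph of a bounded function on $\R^k\times B_\delta$, for some $\delta>0$.
We may take this function to be convex, since $\chi\geq0$. A bounded convex
function on $\R^k$ is constant, so the graph is invariant under translations in
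$x$. The graph maps to $M$ by a local isometry, and the orbits of the
translations give the required flats.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj} for $n\geq4$]
Let $\cA$ be the union of all $(m-1)$-flats contained in $\Ub$, and let
$\cB=\Ub\setminus\cA$. The set $\cA$ is compact. It is open in $\Ub$ by
Lemma~\ref{lem:split} with $Z=\Ub$, so $\cB$ is compact too. On $\cA$ the rank
is at most three. Hence $\cB\neq\emptyset$ by Lemma~\ref{lem:rank}.

Call a leaf \emph{wide} if $D_p$ contains an affine hyperplane of $\Nul_p$, and
\emph{narrow} otherwise. For a wide leaf, $D_p$ is a slab, a half-space, or the
whole space, and so its ends lie in $\cA$. The ends of a narrow leaf lie in
$\cB$. Indeed, were one of them in $\cA$, Lemma~\ref{lem:split} would give an
$(m-1)$-flat in $W$ through a nearby point of the leaf, and the leaf would be
wide. Since $m\geq2$, the boundary $\partial D_p$ of a narrow leaf is non-empty
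and \emph{connected}.

Let $Y$ be the union of $\cB$ and all narrow leaves. We will construct a
solution near $Y$, and then show that $Y=M$.

\smallskip
\emph{Step 1. A null segment $\sigma\colon[0,1]\to M$ which meets $Y$ lies in
$Y$.} We show that membership of $\sigma(t)$ in $Y$ is locally constant. This
is clear on $\sigma^{-1}(W)$, each component of which is mapped into one leaf.
If $\sigma(t_0)\in\cB$, choose an interval $J$ about $t_0$ such that
$\sigma(J)$ misses $\cA$. Every leaf met by $\sigma(J)$ has an end in
$\sigma(J)$, and is therefore narrow. Thus $\sigma(J)\subset Y$. In the same
way, if $\sigma(t_0)\in\cA$ then $\sigma(J)$ misses $Y$ for a suitable $J$.

\smallskip
\emph{Step 2. There is $\ell<\infty$ such that every point of $Y$ is joined to
$\cB$ by a null segment of length at most $\ell$.} Constant segments are
allowed here. If the assertion fails, there are points $p_i$ on narrow leaves
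with $\ell_i=\dist(0,\partial D_{p_i})\to\infty$. Move from $p_i$ towards a
nearest point of $\partial D_{p_i}$, to the point $q_i$ at distance $1$ from
it. In suitable orthonormal coordinates, $D_{q_i}$ lies in $\{v_m<1\}$ and
contains a ball of radius $\ell_i$ tangent to $\{v_m=1\}$ at $(0,\dots,0,1)$.
So $D_{q_i}$ converges to this half-space, and $\partial D_{q_i}$ converges to
its boundary. Along a subsequence the maps $\exp_{q_i}$ converge. The limit,
restricted to $\{v_m=1\}$, is an $(m-1)$-flat in $\cB$. This contradicts the
definition of $\cB$.

Steps 1 and 2 imply that $Y$ is compact.

\smallskip
\emph{Step 3. Each $p\in Y$ carries a distinguished germ $\chi^p$.} For
$p\in\cB$ we take the unique germ. Let $p$ lie on a narrow leaf, and let
$v\in\partial D_p$. Choose a solution near $\exp_pv$. It defines a lift of
$\exp_p$ to $\cE$ over the convex set $D_p\cap B_\delta(v)$, for small
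$\delta$. By Lemma~\ref{lem:continue} and the monodromy theorem, this extends
to a lift $\Theta_v$ over all of $D_p$. By Lemma~\ref{lem:unique}, $\Theta_v$
does not depend on the solution chosen. The same solution can be used at all
points of $\partial D_p$ near $v$, so $\Theta_v$ is locally constant in $v$.
Since $\partial D_p$ is connected, $\Theta_v$ is independent of $v$.

Thus $\exp_p|_{\overline{D_p}}$ has exactly one continuous lift. We let
$\chi^p$ be its value at $0$. By uniqueness, its value at any
$w\in\overline{D_p}$ is $\chi^{\exp_pw}$.

\smallskip
\emph{Step 4. The section $p\mapsto\chi^p$ is continuous on $Y$.} We first
check continuity along a null segment $\sigma$ in $Y$. On $\sigma^{-1}(W)$ it
follows from Step 3. If $\sigma(t_0)\in\cB$, take an interval $J$ about $t_0$
and a solution $\chi$ defined near $\sigma(J)$. For $t\in J$ with
$\sigma(t)\in\cB$, the germ of $\chi$ is $\chi^{\sigma(t)}$. Each component of
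$J\cap\sigma^{-1}(W)$ has an endpoint in $J\cap\sigma^{-1}(\cB)$. The two lifts
agree at that endpoint, and so they agree on the component. Hence $\chi$
induces $\chi^{\sigma(t)}$ for all $t\in J$.

Now let $p_i\to p$ in $Y$. Join $p_i$ to $\cB$ by null segments $\sigma_i$ of
length at most $\ell$. Along a subsequence they converge to a null segment
$\sigma$ from $p$ to $\cB$. The lift $\chi^{\sigma(t)}$ of $\sigma$ yields
lifts of $\sigma_i$ for large $i$, whose initial values converge to $\chi^p$.
There is only one germ at $\sigma_i(1)\in\cB$, so these lifts are
$\chi^{\sigma_i(t)}$. Thus $\chi^{p_i}\to\chi^p$ along the subsequence. As the
sequence $p_i$ was arbitrary, the section is continuous.

Since $Y$ is compact, there is a solution on a neighborhood of $Y$.

\smallskip
\emph{Step 5. The set $Y$ is open.} Suppose that $p_i\notin Y$ and
$p_i\to p\in Y$. Since $\cA$ is compact and misses $Y$, we may assume that each
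$p_i$ lies on a wide leaf. If $\dist(0,\partial D_{p_i})$ has a bounded
subsequence, we obtain in the limit a null segment from $p$ to $\cA$. This
contradicts Step 1. Otherwise we obtain in the limit an $m$-flat through $p$,
which lies in $Y$ by Step 1. Apply Lemma~\ref{lem:split} with $Z=Y$. A
neighborhood of $p$ is covered by $m$-flats, so the rank is two there and
$p\in W$. The flat through $p$ given by that lemma is then contained in $W$.
Hence $D_p=\Nul_p$, and the leaf through $p$ is wide. This contradicts
$p\in Y$.

\smallskip
We conclude that $Y=M$, and so there is a solution on $M$. Since $M$ is simply
connected, it is the second fundamental form of a smooth isometric immersion
into $\R^{n+1}$. By Sacksteder's theorem, this immersion is a convex embedding.
Finally $U\neq\emptyset$, so the global solution is unique by
Lemma~\ref{lem:unique}. The embedding is therefore unique up to isometries of
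$\R^{n+1}$.
\end{proof}

\end{document}
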